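\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\tom}{\tilde\omega}
\newcommand{\X}{\mathcal X}

\begin{document}

\begin{center}
{\large\bf Run-away of a Driven Quantum Particle in a Thermal Bose Gas}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}: A quantum particle in $\R^3$ is pulled by a constant force $F$ and coupled to the excitations of a single Bose gas at positive temperature. De Roeck, Fr\"ohlich and Schnelli predicted that any steady drift of such a particle is transient. We prove this for every non-zero force, coupling constant and temperature: from any normal initial state, $p(t)/t\to F$ and $x(t)/t^2\to F/2$ in probability. There is thus no steady state, and the Einstein relation fails. No scaling limit is taken. We assume a form factor of Gaussian type, and that the particle and the bosons have different masses.

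\medskip
\noindent{\bf KEY WORDS:} run-away, Einstein relation, quantum friction, Bose polaron

\section{Introduction}

A particle pulled through a thermal medium by a small force $F$ is usually expected to settle into a drift with finite velocity $v(F)$. Its mobility should be related to its diffusion constant $D$ by the Einstein relation
\begin{equation}\label{einstein}
\partial_Fv(F)\big|_{F=0}=\beta D\,.
\end{equation}
De Roeck, Fr\"ohlich and Schnelli \cite{DFS1,DFS2} derived this behaviour from Hamiltonian quantum dynamics, for a lattice particle weakly coupled to a separate reservoir at each site. For a particle in $\R^3$ and a single reservoir, such as a weakly interacting Bose gas, they predicted the opposite \cite[Section 1]{DFS1}. Friction weakens at high speed, so a sufficiently fast particle should accelerate for ever. Thermal fluctuations should eventually bring every particle to such a speed. They regarded this continuum problem as out of reach of rigorous analysis. Here we prove their prediction.

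The particle has unit mass, and the Hamiltonian is formally
\begin{equation}\label{ham}
H=\frac{p^2}2-F\cdot x+\int\omega(k)a_k^*a_k\,dk+\lambda\int\phi(k)\big(e^{-ik\cdot x}a_k^*+e^{ik\cdot x}a_k\big)\,dk\,,
\end{equation}
with the Bogoliubov dispersion law $\omega$. For $F=0$ this is the standard model of an impurity in a condensate; see \cite{MS,LPS} for derivations. We show that, for all $F\ne0$, $\lambda\neq0$ and $0<\beta<\infty$,
\[
p(t)/t\to F\,,\qquad x(t)/t^2\to F/2\,,\qquad t\to\infty\,.
\]
To leading order the particle falls as if there were no gas. The velocity $v(F)$ is infinite for every $F\ne0$, so that the left side of \eqref{einstein} does not exist. Precise statements are given in Section~\ref{sec:results}.

The earlier work closest to ours concerns classical systems. At zero temperature, friction by emission of waves is studied in \cite{BD,FGS,EFGSS}, and \cite{BD} proves convergence to a limiting velocity under a small force. At positive temperature, Lafitte, Parris and De Bi\`evre \cite{LPD} observed numerically, in an oscillator model, a long period of drift followed by run-away. Rigorous run-away results for classical bodies in infinite particle systems can be found in \cite{BFM} and its references. For quantum particles, diffusion on a lattice is proved at weak coupling in \cite{DFP,DK}, and spectral properties of a continuum friction model are studied in \cite{DBFS}. We know of no earlier proof of run-away for a particle coupled to a quantum field.

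The proof has three steps, outlined in Section~\ref{sec:strategy}. In Section~\ref{sec:occ} we bound the number of field quanta that can gather anywhere in space. In Section~\ref{sec:fast} we show that a fast particle falls almost freely. In Section~\ref{sec:coll} we show that hard collisions with thermal bosons empty the region of small momenta. The main results follow in Section~\ref{sec:proof}. Along the way we use several known devices: the pull-through formula \cite{Fr}, exponential weights in the spirit of \cite{CT}, nested cutoffs as in propagation estimates \cite{HSS}, and the straight-line approximation of high-velocity scattering \cite{EW}.

\section{Definition of the model}

\subsection{Notations and conventions}
Scalar products are linear in the second argument. The constants $c,C>0$, and those implicit in $\lesssim$ and $O(\cdot)$, may depend on the model and on the initial vector, but not on times or scales. A vector is $O(X)$ if its norm is, and $O(X^{-\infty})$ means $O(X^{-N})$ for every $N$. We write $\one(\cdot)$ for spectral projections and set $P_A=\one(p\in A)$. We fix $\chi\in C_c^\infty(\R^3;[0,1])$, equal to $1$ on the unit ball and supported in the ball of radius $2$. Coordinates are chosen so that $F=|F|e_1$.

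\subsection{The particle}
On $L^2(\R^3)$ let $H_S=p^2/2-F\cdot x$ and $U_0(t)=e^{-itH_S}$. Then $U_0(t)P_A=P_{A+Ft}U_0(t)$.

\subsection{The reservoir and the interaction}
We work in infinite volume, in the Araki--Woods representation \cite{AW,DJ}. Let $\mathcal F$ be the bosonic Fock space over $L^2(\R^3;\mathbb C^2)$, with vacuum $\Omega$ and number operator $N$. The position and momentum of a quantum are denoted by $z$ and $k$. Put $\Phi(f)=a(f)+a^*(f)$ and $f_x=f(\cdot-x)$, and define
\[
\tom=\mathrm{diag}(\omega,-\omega)\,,\qquad L_R=d\Gamma(\tom)\,,\qquad
\hat g=(\hat g_+,\hat g_-)=\lambda\big(\sqrt{1+n_\beta}\,\phi,\ \sqrt{n_\beta}\,\phi\big)\,,
\]
where $n_\beta=(e^{\beta\omega}-1)^{-1}$. Creating a quantum of the first kind describes the emission of a boson. Creating one of the second kind describes the absorption of a thermal boson. The dynamics \eqref{ham} is generated on $\mathcal H=L^2(\R^3)\otimes\mathcal F$ by
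\[
L=H_S+L_R+\Phi(g_x)\,.
\]
The vector $\psi\otimes\Omega$ represents a particle in the state $\psi$ and a gas in thermal equilibrium. Normal states are mixtures of vector states, so we only consider vectors.

\subsection{Dynamics}
Let $\mathcal D$ be the space of vectors in the domain of all the operators $e^{\theta N}x^\alpha p^{\alpha'}d\Gamma(|\tom|)^j$. We have $\|\Phi(f)(N+1)^{-1/2}\|\le2\|f\|$, and $\hat g$ will decay rapidly. Hence the Dyson series in $\Phi(g_x)$ converges in $\mathcal D$. It defines a unitary group $e^{-itL}$ that leaves $\mathcal D$ invariant. We use the interaction picture for the field:
\[
U(t,s)=e^{itL_R}e^{-i(t-s)L}e^{-isL_R}\,,\qquad \Psi_t=U(t,0)\Psi_0\,.
\]
The generator of $U$ is $H(t)=H_S+\Phi(g_{x,t})$, where $f_{x,t}:=e^{it\tom}f_x$. The distributions of $x$ and $p$ are the same in $\Psi_t$ and in $e^{-itL}\Psi_0$.

A unit vector is called \emph{regular} if it is a finite combination of vectors $\psi\otimes a^*(f_1)\cdots a^*(f_n)\Omega$, $n\geq0$, with $\hat\psi,\hat f_j\in C_c^\infty$. Regular vectors belong to $\mathcal D$ and are dense in the unit sphere.

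\section{Assumptions and Results}\label{sec:results}

\subsection{Assumptions}

\begin{assumption}\emph{[Dispersion law]}
$\omega(k)=|k|(c_s^2+\mu^2|k|^2/4)^{1/2}$, with $c_s\ge0$, $\mu>0$ and $\mu\ne1$.
\end{assumption}

Here $c_s$ is the speed of sound and $\mu$ is the ratio of the particle mass to the boson mass.

\begin{assumption}\emph{[Form factor]}
The function $\phi$ is real and radial, and $g_0(r)=\phi(r)(1-e^{-\beta\omega(r)})^{-1/2}$ extends smoothly to $[0,\infty)$. For some $b,b'>0$ we have $|g_0^{(j)}(r)|\le C_je^{-br^2}$ for all $j\geq0$, and $|g_0(r)|\ge e^{-b'r^2}$ for large $r$.
\end{assumption}

Note that $\hat g=\lambda(g_0,e^{-\beta\omega/2}g_0)$. The main example is $c_s>0$ and $\phi(k)=e^{-bk^2}|k|\,\omega(k)^{-1/2}$. This is the Bogoliubov coupling for a Gaussian potential between the particle and the atoms.

\subsection{Results}
From now on Assumptions A and B hold, and $F\ne0$, $\lambda\ne0$, $0<\beta<\infty$ are arbitrary.

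\begin{theorem}\label{thm1}\emph{[Run-away]}
For every $\Psi_0\in\mathcal H$ and every $\epsilon>0$,
\[
\lim_{t\to\infty}\big\|\one(|p/t-F|>\epsilon)\Psi_t\big\|=0\,,\qquad
\lim_{t\to\infty}\big\|\one(|x/t^2-F/2|>\epsilon)\Psi_t\big\|=0\,.
\]
\end{theorem}

In particular, the time average of the momentum distribution has no non-zero limit point in the vague topology. This contrasts with the steady state of \cite[Theorem 3.2]{DFS1}.

\begin{theorem}\label{thm2}\emph{[Failure of the Einstein relation]}
Let $\Psi_0$ be regular. For every $\epsilon>0$,
\begin{equation}\label{rate}
\big\|\one(|p/t-F|>\epsilon)\Psi_t\big\|^2=O\big((\log t)^{-1/2}\big)\,.
\end{equation}
Moreover, $\|(p/t-F)\Psi_t\|\to0$ and $\|(x/t^2-F/2)\Psi_t\|\to0$. In particular, $t^{-1}\langle\Psi_t,F\cdot x\,\Psi_t\rangle\to+\infty$.
\end{theorem}

\section{Strategy of proofs and discussion}\label{sec:strategy}

For small $F$ the particle presumably drifts for a very long time. We therefore need a lower bound on the rate of a rare event, in a state about which little is known.

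\subsection{Strategy}
We first use the dispersion of free waves to show that, up to time $T$, no unit cube is likely to contain more than $C\log\log T$ quanta. Similarly, a tube of length $\Lambda$ contains $O(\Lambda^{3/4}+\log\log T)$ quanta. The force of the field therefore averages out along the path of a fast particle, and large momenta grow at the rate $F$. Since each part of the wave function can escape only once, there is a long time interval in $[T,2T]$ during which the probability of intermediate momenta is $O(T^{-1/2})$.

At the end of this interval we apply two annihilation operators to $\Psi_t$. They select the event that a thermal boson with momentum of order $V$ has scattered off the particle at a given time $t_*$. By the pull-through formula, the resulting amplitude is a double time integral. The contribution of times near $t_*$ can be computed, because the collision is too quick for the rest of the field to act. It is proportional to the slow part of $\Psi_{t_*}$, and it carries the particle to intermediate momenta. The cost of selecting the event is $e^{CV^2}$, which is $T^{o(1)}$ if $V^2\ll\log T$. So the slow part must be small.

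The difficulty is the memory of the single reservoir. One of the two quanta could have been created long before $t_*$ and have travelled with the particle since. Dispersion alone does not make such terms integrable in time, and they could cancel the collision amplitude. We choose both quanta to move \emph{against} the force. To keep up with them, the particle must draw energy from the field at a rate of order $|F|V$. Except on an event of probability $O(T^{-\infty})$, the field supplies energy at a rate $o(\sqrt{\log T})$. This leaves a narrow range of $V$ in which both requirements hold.

\subsection{What is not proved}
For $\mu=1$ the absorption of a single fast boson is resonant, and the computation in Section~\ref{sec:young} does not apply. The proof also needs bosons with large group velocity, so it does not cover $\omega(k)=|k|$. We obtain no information on the transient regime, and we do not expect the rate \eqref{rate} to be optimal.

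\section{Occupation numbers}\label{sec:occ}

\subsection{The form factor}
Let $\|f\|_*=\sum_C\|\one_Cf\|$, where $C$ runs over the unit cubes of the lattice $\mathbb Z^3$ in $z$-space. Then $\|f_x\|_*\le8\|f\|_*$ and $\|f\|_*\lesssim\|\langle z\rangle^2f\|\lesssim\|\hat f\|_{H^2}$. A smooth function of $|k|\in[0,\infty)$ is locally in $H^2(\R^3)$, since its second derivatives are $O(1/|k|)$. Put $g^\rho=\chi(k/\rho)g$. Assumption B gives, for $|u|\le1$, $\rho\ge1$ and large $\ell$,
\begin{equation}\label{ff}
\begin{gathered}
\|k^\alpha\tom^je^{iu\tom}g\|_*+\|\tom^je^{iu\tom}g^\rho\|_*\le C_{\alpha,j}\,,\\
\|e^{iu\tom}(g-g^\rho)\|_*\lesssim e^{-c\rho^2}\,,\qquad\|\sinh(\tom/\ell)g\|_*\lesssim\ell^{-1}\,.
\end{gathered}
\end{equation}

\begin{lemma}\label{disp}
$\sup_z|(e^{it\tom}g)(z)|\lesssim\langle t\rangle^{-4/3}$.
\end{lemma}

\begin{proof}
For $c_s=0$ this follows from the Schr\"odinger dispersive estimate and $\|g\|_{L^1}\lesssim\|g\|_*$. Let $c_s>0$ and $|t|\ge1$. Each component has the form
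\[
\int_0^\infty r^2m(r)\frac{\sin r|z|}{r|z|}\,e^{\pm it\omega(r)}\,dr
\]
with $m$ smooth and rapidly decreasing. If $|z|\le c_s|t|/2$, write the quotient as $\frac12\int_{-1}^1e^{ir|z|\vartheta}d\vartheta$. Since $\omega'\ge c_s$, two integrations by parts give $O(t^{-2})$.

If $|z|\ge c_s|t|/2$, take out the factor $1/|z|$. We have $\omega'''\ge c$ on some interval $[0,r_0]$ and $\omega''\ge c$ on $[r_0,\infty)$. Van der Corput's lemma \cite[Chapter VIII]{St} bounds $|\int e^{i\varphi}h|$ by $C|t|^{-1/j}(\|h\|_\infty+\|h'\|_1)$ on an interval where $|\varphi^{(j)}|\ge c|t|$, $j=2,3$. So the remaining integral is $O(|t|^{-1/3})$.
\end{proof}

\subsection{Histories and tubes}
Fix an integer $n_0$. A \emph{history} is a curve $\Theta_s$, $s\ge0$, that starts from a vector of norm at most $1$ with at most $n_0$ quanta. It evolves by $U$, except at finitely many times, when a contraction
\[
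B:\mathcal K\otimes L^2(\R^3)\to\mathcal K'\otimes L^2(\R^3)
\]
is applied. Here $\mathcal K,\mathcal K'$ are arbitrary auxiliary Hilbert spaces. We call such a $B$ a \emph{particle contraction}. Let $\X_s$ be the set of values of histories at time $s$. These vectors have finite moments of $N$. All bounds below are uniform in the history, for fixed $n_0$. If $\Psi_0$ is regular, then $\Psi_s\in\X_s$ for a suitable $n_0$.

For $\Lambda\ge1$, a \emph{$\Lambda$-tube} is the $3$-neighbourhood of a segment of length at most $\Lambda+2$ with endpoints in $\mathbb Z^3$. Its volume is $O(\Lambda)$, and each point lies in $O(\Lambda^6)$ tubes. For fixed $t\in\R$ the operators $N_{S,t}=d\Gamma(e^{it\tom}\one_Se^{-it\tom})$, $S\subset\R^3$, commute. We set
\[
M_{t,\Lambda}=\sup\{N_{S,t}:S\text{ is a $\Lambda$-tube}\}\,,\qquad M_t=M_{t,1}\,.
\]
Every unit cube lies in a $1$-tube. Summing over cubes, for each value of $x$, gives
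\[
\|a^\#(f_{x,t})\Theta\|\le8\|f\|_*\|(M_t+1)^{1/2}\Theta\|\,,
\]
where $a^\#$ is $a$ or $a^*$. The operator $M_t$ commutes with particle contractions, and each $a^\#$ changes it by at most one. Decomposing $\Theta$ according to the value of $M_t$, we obtain
\begin{equation}\label{prod}
\|B_0\,a^\#((f_1)_{x,t})\,B_1\cdots a^\#((f_j)_{x,t})\,B_j\Theta\|\le C^j\prod_i\|f_i\|_*\ \|(M_t+j)^{j/2}\Theta\|
\end{equation}
for particle contractions $B_i$.

\begin{lemma}\label{occ}
Let $T\ge16$, $0\le s\le T$, $\Theta\in\X_s$, $t\in\R$ and $\Lambda\ge1$. For integers $n\ge C\log\log T$,
\[
\|\one(M_{t,\Lambda}\ge n)\Theta\|\le(C\Lambda^{3/4}/n)^{n/4}\,.
\]
\end{lemma}

\begin{proof}
Let $E_{S,n}=\one(N_{S,t}\ge n)$ and $b_n(s)^2=\sum_S\|E_{S,n}\Theta_s\|^2$, with the sum over all $\Lambda$-tubes. It suffices to bound $\bar b_n=\sup_{s\le T}b_n(s)$.

Particle contractions do not increase $\|E_{S,n}\Theta_s\|$. The only part of $H(s)$ that changes $N_{S,t}$ is the field operator of $e^{it\tom}\one_Se^{-it\tom}g_{x,s}$. This function has norm $c_S(x,s)=\|\one_Se^{i(s-t)\tom}g_x\|$. Differentiating $\|E_{S,n}\Theta_s\|^2$, we find for $n>n_0$
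\[
\|E_{S,n}\Theta_s\|\le\sqrt n\int_0^s\|c_S(x,s')E_{S,n-1}\Theta_{s'}\|\,ds'\,.
\]
By Lemma~\ref{disp}, $c_S(x,s)\le\bar c(t-s)$, where $\bar c(u)=C\min(1,\Lambda^{1/2}|u|^{-4/3})$. Also $\sum_Sc_S(x,s)^2\lesssim\Lambda^6$ for every $x$, and $E_{S,n-1}$ commutes with $x$. Minkowski's inequality gives
\begin{equation}\label{rec}
b_n(s)\le\sqrt n\int_0^s\min\big\{\bar c(t-s')\,b_{n-1}(s'),\ C\Lambda^3\big\}\,ds'\,.
\end{equation}
Put $n_1=n_0+1+\lceil4\log\log T\rceil$ and $A=C\sqrt{n_1}\Lambda^3$. The second entry of the minimum gives $\bar b_{n_0+1}\le AT$. Since $\int_0^\infty\min(\alpha u^{-4/3},1)\,du=4\alpha^{3/4}$, both entries together give $\bar b_n\le A\,\bar b_{n-1}^{\,3/4}$ for $n_0+1<n\le n_1$. As $(3/4)^{4\log\log T}\le1/\log T$, we conclude that $\bar b_{n_1}\le eA^5$.

Now let $n\ge2n_1$ and $j=n-n_1\ge n/2$. We may assume $n\ge C\Lambda^{3/4}$, since otherwise the claim is trivial. Iterate \eqref{rec} with the first entry. The times are ordered and $\int_\R\bar c\lesssim\Lambda^{3/8}$, so
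\[
\bar b_n\le eA^5\,\frac{n^{j/2}(C\Lambda^{3/8})^j}{j!}\le eA^5\,(C\Lambda^{3/4}/n)^{n/4}\,.
\]
Finally $eA^5\le C^n$, which can be absorbed in the constant.
\end{proof}

Summing over $n$ yields two consequences, under the same hypotheses:
\begin{align}
\|(M_t+j)^{j/2}\Theta\|&\le\big(C(j+\log\log T)\big)^{j/2}\,,&&j\ge1\,,\label{mom}\\
\|(M_{t,\Lambda}+2)\one(M_{t,\Lambda}\ge n)\Theta\|&\lesssim(C\Lambda^{3/4}/n)^{n/5}\,,&&n\ge2C(\Lambda^{3/4}+\log\log T)\,.\label{tail}
\end{align}

\subsection{Energy balance}
A \emph{word} at time $s$ and scale $\rho\ge1$ is a finite product of letters of three kinds: components of $p$, field operators $\Phi(f_{x,s})$ with $\hat f=(ik)^\alpha(i\tom)^l\hat g$, and exactly one factor $(\partial^\alpha\chi)(p/\rho)$. Suppose that the word $A$ has at most $j$ letters $p$ and at most $j'$ field letters. For $\Theta\in\X_s\cap\mathcal D$ and $s\le T$,
\begin{equation}\label{word}
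\|A\Theta\|\lesssim\rho^j(\log\log T)^{j'/2}\,,
\end{equation}
with a constant depending on the letters. To see this, move each $p$ next to the cutoff, where it is bounded by $2\rho$. The commutator of $p$ with a field letter is a multiple of a field letter. Then use \eqref{ff}, \eqref{prod} and \eqref{mom}.

The next lemma says that, for a slow particle, the work done by the force has gone into the field.

\begin{lemma}\label{link}
Let $Z=L_R-F\cdot x$, and let $\Psi_0$ be regular. For $s\le T$ and $\rho\ge\log\log T$,
\[
\|Z^j\chi(p/\rho)\Psi_s\|\le C_j\rho^{3j}\,.
\]
\end{lemma}

\begin{proof}
The operator $L(s)=e^{isL_R}Le^{-isL_R}=p^2/2+Z+\Phi(g_{x,s})$ satisfies $L(s)^l\Psi_s=U(s,0)L^l\Psi_0$. This vector is a constant multiple of an element of $\X_s$, with $n_0$ replaced by $n_0+l$. For a word $A$,
\[
ZA=AL(s)-A\big(p^2/2+\Phi(g_{x,s})\big)+[Z,A]\,.
\]
The commutator is a combination of words with no more letters of any kind than $A$. By induction, $Z^j\chi(p/\rho)$ is a combination, with bounded coefficients, of terms $AL(s)^l$, $l\le j$. Each $A$ has at most $2j$ letters $p$ and at most $j$ field letters. Apply \eqref{word}.
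\end{proof}

\section{Motion of a fast particle}\label{sec:fast}

In this section $R$ is large, and $\nu(R)$ denotes any bound of the form $C\exp(-cR^{1/1000})$. We put $\rho=R^{1/1000}$ and $\tau=R^{-1/2}$. In Lemmas~\ref{short} and~\ref{long} all times are at most $\exp(R^{100})$. Thus Section~\ref{sec:occ} applies with $\log\log T\lesssim\log R$.

\subsection{Short times}

\begin{lemma}\label{short}
Let $\Theta\in\X_s$, $0\le\tau'\le\tau$ and $\tilde U=U_0(-\tau')U(s+\tau',s)$.
\begin{itemize}
\item[$i.$] If $\mathrm{dist}(A,A')\ge3\rho^2$, then $\|P_{A'}\tilde UP_A\Theta\|\le\nu(R)$.
\item[$ii.$] If $\Theta$ is supported in $|p|\ge R/2$, then $\|(\tilde U-1)\Theta\|\le\tau R^{-1/20}\|\Theta\|+\nu(R)$.
\end{itemize}
\end{lemma}

\begin{proof}
$i.$ Expand $\tilde U$ in its Dyson series in $U_0(-u)\Phi(g_{x,s+u})U_0(u)$. By \eqref{ff}, \eqref{prod} and \eqref{mom}, the term of order $j$, applied to $P_A\Theta$, is at most $(C\tau\sqrt{\log R})^j$. The terms with $j>\rho$ therefore sum to at most $\nu(R)$. In the others we may replace $g$ by $g^\rho$, with an error $\nu(R)$. They then change $p$ by at most $2\rho^2$.

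$ii.$ By \eqref{tail},
\begin{equation}\label{rel}
\|(M_s+2)\Theta\|\lesssim\rho\|\Theta\|+\nu(R)\,,\qquad\|(M_{s,\Lambda}+1)^{1/2}\Theta\|\lesssim\Lambda^{3/8}\|\Theta\|+\nu(R)\,,
\end{equation}
where $\Lambda=R^{1/2}=R\tau$. Two applications of Duhamel's formula give
\[
(\tilde U-1)\Theta=-iX\Theta+O(\tau^2\rho\|\Theta\|+\nu(R))\,,\qquad X=\int_0^{\tau'}U_0(-u)\Phi(g^\rho_{x,s+u})U_0(u)\,du\,.
\]
Decompose $\Theta=\sum_P\Theta_P$ into unit cubes of momentum space, with centres $|P|\ge R/3$. Since $X$ changes $p$ by at most $2\rho$, we have $\|X\Theta\|^2\lesssim\rho^3\sum_P\|X\Theta_P\|^2$.

Up to a phase, $U_0(u)=e^{iuF\cdot x}e^{-iuP\cdot p}Y_P$, where
\[
Y_P=\exp\big(-\tfrac i2[(p-P)^2u+(p-P)\cdot Fu^2]\big)\,.
\]
The integrand of $X$ is therefore $Y_P^*\Phi(g^\rho_{x+Pu,s+u})Y_P$. On momenta within $3\rho$ of $P$ we have $Y_P=1+O(\rho^2\tau)$. Also $\|(e^{iu\tom}-1)g^\rho\|_*\lesssim\tau$. Hence
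\[
X\Theta_P=\Phi\Big(\int_0^{\tau'}g^\rho_{x+Pu,s}\,du\Big)\Theta_P+O\big(\rho^2\tau^2\|(M_s+1)^{1/2}\Theta_P\|\big)\,.
\]
Cut $[0,\tau']$ into at most $4|P|/R$ intervals $J$ of length at most $\Lambda/|P|$. For a unit cube $C$ and fixed $x$, the function $\int_J(\one_Cg^\rho)_{x+Pu}\,du$ is supported in a $\Lambda$-tube. By the Cauchy--Schwarz inequality its norm is $O(\Lambda^{1/2}|P|^{-1}\|\one_Cg^\rho\|)$. Summing over $J$ and $C$, we bound the first term by $C\tau\Lambda^{-1/2}\|(M_{s,\Lambda}+1)^{1/2}\Theta_P\|$.

The operators $M$ commute with $p$. So we can sum the squares over $P$ and use \eqref{rel}:
\[
\|X\Theta\|\lesssim\tau\rho^{3/2}(R^{-1/16}+\rho^3\tau)\|\Theta\|+\nu(R)\,.
\]
This proves $ii$.
\end{proof}

\begin{lemma}\label{long}
Let $\Theta\in\X_s$ and $0\le t-s\le R^{1/25}$. Then $\|P_{A'}U(t,s)P_A\Theta\|\le\nu(R)$ in each of the following cases:
\begin{itemize}
\item[$i.$] $\mathrm{dist}(A,A')\ge R^{2/3}$;
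\item[$ii.$] $A\subset\{|p|\ge R\}$ and $\mathrm{dist}(A+F(t-s),A')\ge R^{1/50}$.
\end{itemize}
\end{lemma}

\begin{proof}
Divide $[s,t]$ into at most $2R^{1/25}/\tau$ steps of length at most $\tau$, with endpoints $t_l$. Case $i$ follows by applying Lemma~\ref{short}$.i$ in each step.

For $ii$, let $A_j$ be the $3j\rho^2$-neighbourhood of $A$, for $0\le j\le\rho$. Let $m_j(t_l)$ be the norm of the part of $U(t_l,s)P_A\Theta$ with $p-F(t_l-s)\notin A_j$. For $j\geq1$, split $U(t_l,s)P_A\Theta$ into three parts, according as $p-F(t_l-s)$ lies outside $A_j$, in $A_j\setminus A_{j-1}$, or in $A_{j-1}$. We use unitarity for the first part, Lemma~\ref{short}$.ii$ for the second, and Lemma~\ref{short}$.i$ for the third. This gives
\[
m_j(t_{l+1})\le m_j(t_l)+\tau R^{-1/20}m_{j-1}(t_l)+\nu(R)\,.
\]
Since $m_j(s)=0$ and $2R^{1/25-1/20}\le e^{-1}$, we get $\max_lm_j\le e^{-1}\max_lm_{j-1}+\nu(R)$. Iterate from $m_0\le1$ up to $j=\lfloor\rho\rfloor$, and note that $3\rho^3<R^{1/50}$.
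\end{proof}

\subsection{Long times}

\begin{proposition}\label{barrier}\emph{[Moving barrier]}
Fix a unit vector $e$ and a number $v\ne0$ with $v<e\cdot F$. Let $a(t')=a+v(t'-s)$. Suppose that $|a(t')|\ge R$ and $t'\le\exp(|a(t')|^{50})$ for $s\le t'\le t$. Then, for $\Theta\in\X_s$,
\[
\big\|\one\big(e\cdot p<a(t)-|a(t)|^{1/2}\big)\,U(t,s)\,\one(e\cdot p\ge a)\Theta\big\|\le\nu(R)\,.
\]
\end{proposition}

\begin{proof}
Put $t_0=s$, $r_l=|a(t_l)|/2$ and $t_{l+1}=\min(t,t_l+r_l^{1/25})$. Consider an element of $\X_{t_l}$ supported in $e\cdot p\ge a(t_l)$. We use Lemma~\ref{long} with $R=r_l$: case $ii$ for the slab $0\le e\cdot p-a(t_l)\le r_l$, and case $i$ for the half-space beyond it. Up to $\nu(r_l)$, the vector at time $t_{l+1}$ is supported in
\[
e\cdot p\ge a(t_l)+e\cdot F\,(t_{l+1}-t_l)-r_l^{1/50}\,.
\]
After a full step the right side exceeds $a(t_{l+1})$, because $v<e\cdot F$. We project onto this half-space and continue. After the last step it exceeds $a(t)-|a(t)|^{1/2}$. The $r_l$ are monotone and change by at least $1$ in a full step. So the errors sum to $\nu(R)$.
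\end{proof}

\begin{corollary}\label{cone}
Let $\Psi_0$ be regular and $0\le s\le t\le\exp(R^{40})$.
\begin{itemize}
\item[$i.$] For a fixed unit vector $e$ with $e\cdot F>0$, we have $\|\one(e\cdot p<-R)\Psi_t\|\le\nu(R)$. Moreover,
\[
\|\one(|p|\ge4R,\ p_1<R)\Psi_t\|\le\nu(R)\,.
\]
\item[$ii.$] For $\Theta\in\X_s$,
\[
\big\|\one\big(p_1<R/2+|F|(t-s)/3\big)\,U(t,s)\,\one(p_1\ge R)\Theta\big\|\le\nu(R)\,.
\]
\end{itemize}
\end{corollary}

\begin{proof}
For the first bound, use the barrier with $v=e\cdot F/2$ that starts at time $0$ and ends at $a(t)=-R/2$. For large $R$ it starts below the momentum support of $\Psi_0$. The second bound follows from the first with $e=e_1$ and $e=(e_1\pm e_j)/\sqrt2$, $j=2,3$. For $ii$, take $e=e_1$, $a=R$ and $v=|F|/2$.
\end{proof}

\section{Collisions with fast bosons}\label{sec:coll}

Let $\Psi_0$ be regular and let $T$ be large. We introduce the scales
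\begin{gather*}
n_T=\frac{\log T}{(\log\log T)^{1/2}}\,,\qquad V^2=\frac{\log T}{(\log\log T)^{1/4}}\,,\\
R_0=V^{1/10}\,,\qquad R_1=V^{3000}\,,\qquad S=3R_1/|F|\,,\qquad S_1=R_1^{20}\,.
\end{gather*}
They satisfy
\begin{equation}\label{scales}
e^{CV^2}=T^{o(1)}\,,\qquad V/\sqrt{n_T}\to\infty\,,\qquad(C/n_T)^{n_T/5}=O(T^{-\infty})\,.
\end{equation}
Moreover, $\nu(R_0)=O(V^{-\infty})$ and $\nu(R_1)=O(T^{-\infty})$. All times in this section are at most $2T$, and $\log\log(2T)\lesssim\log V$. Corollary~\ref{cone} applies for all $R\ge R_0/4$.

\subsection{Choice of the collision time}

\begin{lemma}\label{quiet}
There is an interval $I=[t_*-S_1-1,\,t_*+S]\subset[T,2T]$ such that, for $t\in I$,
\[
\|\one(R_1\le p_1<100R_1)\Psi_t\|\lesssim T^{-1/4}\,,\qquad\|\one(|p|\ge R_0,\ p_1<100R_1)\Psi_t\|=O(V^{-\infty})\,.
\]
\end{lemma}

\begin{proof}
Let $m_R(t)=\|\one(p_1\ge R)\Psi_t\|^2$, $m=m_{100R_1}$ and $S'=300R_1/|F|$. For $R\ge R_0/4$ and $t'\ge t+S'$, Corollary~\ref{cone}$.ii$ gives
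\[
m_R(t)=\big\langle U(t',t)\one(p_1\ge R)\Psi_t,\Psi_{t'}\big\rangle\le\sqrt{m_R(t)\,m(t')}+\nu(R)\,.
\]
Hence $m_R(t)\le m(t')+\nu(R)$. Divide $[T,2T]$ into $\lceil T^{1/2}\rceil$ equal intervals. For one of them, $[t_-,t_+]$ say, $m(t_+)-m(t_-)\le T^{-1/2}$. Choose $I\subset[t_-+S',t_+-S']$. For $t\in I$ and $R\in\{R_0/4,R_1\}$,
\[
m_R(t)-m(t)\le m(t_+)-m(t_-)+\nu(R)\le T^{-1/2}+\nu(R)\,.
\]
The choice $R=R_1$ gives the first claim. The choice $R=R_0/4$ and Corollary~\ref{cone}$.i$ give the second.
\end{proof}

The rest of this section proves the central estimate.

\begin{proposition}\label{main}
$\|\chi(p/R_0)\Psi_{t_*}\|\lesssim V^{-7/10}$.
\end{proposition}

\subsection{Two wave packets}
Set
\[
K=\big(\tfrac12,1,0\big)\,,\qquad K'=\big(-1,\tfrac12+\tfrac5{4\mu},0\big)\,,\qquad\kappa_1=\tfrac12(K+K')\,,\qquad\kappa_2=\tfrac12(K-K')\,.
\]
The particle will receive the momentum $V\kappa_1$ by absorption and $V\kappa_2$ by emission. The rescaled energy transfers and detunings are
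\[
\varepsilon_1(\kappa)=V^{-2}\omega(V\kappa)\,,\qquad\varepsilon_2=-\varepsilon_1\,,\qquad\Delta_j(\kappa)=\kappa^2/2-\varepsilon_j(\kappa)\,.
\]
As $V\to\infty$, $\varepsilon_1$ converges to $\mu\kappa^2/2$ with all derivatives, locally away from $0$. In this limit:
\begin{itemize}
\item[(a)] The velocities $\nabla\varepsilon_1(\kappa_1)=\mu\kappa_1$ and $\nabla\varepsilon_2(\kappa_2)=-\mu\kappa_2$ are distinct. Their first components are $-\mu/4$ and $-3\mu/4$.
\item[(b)] The combined process conserves energy: $\varepsilon_1(\kappa_1)+\varepsilon_2(\kappa_2)=\mu K\cdot K'/2=K^2/2$.
\item[(c)] Neither single process does: $\Delta_1(\kappa_1)=(1-\mu)\kappa_1^2/2\ne0$ and $\Delta_2(\kappa_2)=(1+\mu)\kappa_2^2/2\ne0$. Also $\Delta_1(\kappa_1)+\Delta_2(\kappa_2)=(K'^2-K^2)/4>0$.
\end{itemize}
Choose $0\le b_j\in C_c^\infty$, independent of $V$, with $b_j(\kappa_j)>0$. We take the supports so small that the following holds for large $V$, $\kappa\in\mathrm{supp}\,b_1$ and $\kappa'\in\mathrm{supp}\,b_2$:
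\begin{itemize}
\item $|\Delta_1(\kappa)|,|\Delta_2(\kappa')|\ge c$, and $1/\Delta_1(\kappa)+1/\Delta_2(\kappa')$ is bounded away from zero with a fixed sign;
\item $1/3\le e_1\cdot(\kappa+\kappa')\le2/3$;
\item $\nabla\varepsilon_j(\mathrm{supp}\,b_j)$ stays in a compact subset of the interior of a ball $\mathcal B_j$, where $\mathcal B_1,\mathcal B_2$ are fixed disjoint closed balls in $\{v:e_1\cdot v\le-\mu/5\}$.
\end{itemize}
For an amplitude $m$ with bounded derivatives on $\mathrm{supp}\,b_j$, define
\[
w_j[m](\xi,\theta)=\int b_j(\kappa)m(\kappa)e^{i(\kappa\cdot\xi-\varepsilon_j(\kappa)\theta)}\,d\kappa\,,\qquad w_j=w_j[1]\,.
\]
These functions are bounded in $L^\infty(d\xi)$ and in $L^2(d\xi)$, uniformly in $\theta$ and $V$. By non-stationary phase,
\begin{equation}\label{packet}
|w_j[m](\xi,\theta)|\le C_N\big\langle\mathrm{dist}(\xi,\theta\mathcal B_j)\big\rangle^{-N}\,,\qquad
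|w_1[m]\,w_2[m']|\le C_N(1+|\xi|+|\theta|)^{-N}\,.
\end{equation}

The place $y$ of the collision is not known, so we use the auxiliary space $\mathcal K=L^2(\R^3,V^3dy)$. For a function $G(\xi)$, write $G^y=G(V(x-y))$. The map $\Theta\mapsto(G^y\Theta)_y$ is $\|G\|_2$ times an isometry from $\mathcal H$ to $\mathcal K\otimes\mathcal H$. Similarly, we write
\[
w_j^y[m](s)=w_j[m]\big(V(x-y),V^2(s-t_*)\big)\,.
\]

Define one-quantum wave functions by
\[
\hat h_1(k)=V^{-3}\big(0,\ b_1(-k/V)/\hat g_-(k)\big)\,,\qquad\hat h_2(k)=V^{-3}\big(b_2(-k/V)/\hat g_+(k),\ 0\big)\,,
\]
and let $h_j^y=(h_j)_{y,t_*}$. This is where $\lambda\ne0$ and $\beta<\infty$ are used. By Assumption B, $\|h_j\|_*\le e^{CV^2}$. By construction, $\langle h_j^y,g_{x,s}\rangle=w_j^y(s)$.

Put $t_f=t_*+S$. We will estimate from above and from below the vector $\Pi Y\in\mathcal K\otimes\mathcal H$, where $Y=\big(a(h_1^y)a(h_2^y)\Psi_{t_f}\big)_y$ and $\Pi=\Pi_1\Pi_2\Pi_3$, with
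\[
\Pi_1=\one(|L_R-F\cdot y|\le R_1^3)\,,\quad\Pi_2=\one(|x-y|\le R_1^3)\,,\quad\Pi_3=\one(R_1\le p_1<10R_1)\,.
\]
The projection $\Pi_1$ commutes with $\Pi_2$ and $\Pi_3$, and these two commute with the annihilation operators. We apply \eqref{prod} for each $y$ and integrate over $y$. Then \eqref{tail} with $n=n_T$, Lemma~\ref{quiet} and \eqref{scales} give
\begin{equation}\label{upper}
\|\Pi Y\|\le e^{CV^2}(V^3R_1^9)^{1/2}\,\|(M_{t_*}+2)\Pi_3\Psi_{t_f}\|\lesssim T^{-1/5}\,.
\end{equation}

For the lower bound we use the pull-through formula
\[
a(h)U(t,0)=U(t,0)a(h)-i\int_0^tU(t,s)\langle h,g_{x,s}\rangle U(s,0)\,ds\,.
\]
Since $\Psi_0$ is regular, $a(h_j^y)\Psi_0=0$ for large $V$. Therefore
\begin{equation}\label{pull}
\begin{gathered}
Y=-\sum_{(i,j)=(1,2),(2,1)}\ \iint_{0<s<s'<t_f}\mathcal T_{ij}(s',s)\Psi_s\,ds\,ds'\,,\\
\mathcal T_{ij}(s',s)=U(t_f,s')\,w_j^y(s')\,U(s',s)\,w_i^y(s)\,.
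\end{gathered}
\end{equation}
The operators $\mathcal T_{ij}:\mathcal H\to\mathcal K\otimes\mathcal H$ are uniformly bounded. Each factor $w^y$ is a bounded multiple of a particle contraction and changes $p$ by $O(V)$. Two applications of Corollary~\ref{cone}$.ii$ show that
\begin{equation}\label{noreturn}
\|\Pi_3\mathcal T_{ij}(s',s)\one(p_1\ge R)\Theta\|\le\nu(R)\,,\qquad R\ge100R_1\,,\quad\Theta\in\X_s\,.
\end{equation}

\subsection{Quanta created long before the collision}

\begin{lemma}\label{old}
If $\sigma=t_*-s\ge S_1$, then $\|\Pi\mathcal T_{ij}(s',s)\Psi_s\|=O(\sigma^{-\infty})$.
\end{lemma}

\begin{proof}
Let $\rho=\sigma^{1/10}\ge R_1^2$. By Corollary~\ref{cone}$.i$, the vector $(1-\chi(p/\rho))\Psi_s$ is supported in $p_1\ge\rho/4$, up to $\nu(\rho)$. By \eqref{noreturn}, it contributes at most $\nu(\rho)$.

It remains to consider $\Theta_s=w_i^y(s)\chi(p/\rho)\Psi_s$. For $s\le t\le t_f$, let $\Theta_t$ be its evolution by $U$, with the factor $w_j^y(s')$ inserted at time $s'$. Up to a constant, $\Theta_t$ is a history. Define
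\[
W=\frac1{\cosh u}\,,\qquad u=\frac{L_R-F\cdot y}\ell\,,\qquad\ell=\frac{\sqrt{n_T}\,\sigma}{\log\sigma}\,.
\]
Since $\ell\ge R_1^3$, we have $\|\Pi\Theta_{t_f}\|\le2\|W\Theta_{t_f}\|$.

\emph{The initial value.} Put $c_0=\mu|F|/16$. By \eqref{packet} and the choice of $\mathcal B_i$, the vector $\Theta_s$ is supported in $F\cdot(x-y)\ge2c_0V\sigma$, up to $O(\sigma^{-\infty})$. In this region, $|L_R-F\cdot y|\le c_0V\sigma$ implies $|Z|\ge c_0V\sigma$. The operator $Z$ commutes with $w_i^y(s)$, and Lemma~\ref{link} gives
\[
\|\one(|Z|\ge c_0V\sigma)\chi(p/\rho)\Psi_s\|\le C_N(\rho^3/\sigma)^N\,.
\]
Where $|L_R-F\cdot y|>c_0V\sigma$, we have $W\le2\sigma^{-c_0V/\sqrt{n_T}}$. By \eqref{scales}, we conclude that $\|W\Theta_s\|=O(\sigma^{-\infty})$.

\emph{The growth.} The weight $W$ commutes with $H_S$ and with $w_j^y(s')$. A quantum of momentum $k$ shifts $u$ by $\tom(k)/\ell$. The addition formula for $\cosh$ therefore gives
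\[
W\Phi(g_{x,t})=\Big[\Phi\big(\cosh(\tom/\ell)g_{x,t}\big)+\tanh(u)\,(a-a^*)\big(\sinh(\tom/\ell)g_{x,t}\big)\Big]W\,.
\]
The first term in the bracket is symmetric. Using \eqref{ff} for the second, we get, for $t\ne s'$,
\[
\frac d{dt}\|W\Theta_t\|\le\frac C\ell\,\|(M_t+1)^{1/2}W\Theta_t\|\,.
\]
The function $1/\cosh$ is the Fourier transform of a probability density. So $W$ is an average of the unitaries $e^{i\theta(L_R-F\cdot y)}$, and conjugation by such a unitary turns $M_t$ into $M_{t-\theta}$. The bound \eqref{tail} is uniform in the time index of $M$. Together with \eqref{scales}, it gives
\[
\|(M_t+1)^{1/2}\one(M_t\ge n_T)W\Theta_t\|=O(T^{-\infty})\,.
\]
Hence
\[
\frac d{dt}\|W\Theta_t\|\le\frac{C\log\sigma}\sigma\,\|W\Theta_t\|+O(T^{-\infty})\,.
\]
Since $t_f-s\le2\sigma\le4T$, Gronwall's inequality yields
\[
\|W\Theta_{t_f}\|\lesssim\sigma^{2C}\big(\|W\Theta_s\|+O(T^{-\infty})\big)=O(\sigma^{-\infty})\,.\qedhere
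\]
\end{proof}

Let $\eta(s)\in[0,1]$ be a smooth function with bounded derivatives, equal to $0$ for $s\le t_*-S_1-1$ and to $1$ for $s\ge t_*-S_1$. By Lemma~\ref{old}, inserting $\eta(s)$ in \eqref{pull} changes $\Pi Y$ by $O(V^{-\infty})$. Then $s\in I$. By Lemma~\ref{quiet} and \eqref{noreturn}, we may also insert $\chi(p/R_0)$ in front of $\Psi_s$, with an error of the same order. With $A(s)=\eta(s)\chi(p/R_0)$, we have thus shown that
\begin{equation}\label{reduce}
\Pi Y=-\Pi Y'+O(V^{-\infty})\,,\qquad Y'=\sum_{(i,j)}\iint_{s<s'<t_f}\mathcal T_{ij}(s',s)A(s)\Psi_s\,ds\,ds'\,.
\end{equation}

\subsection{The collision amplitude}\label{sec:young}

\begin{lemma}\label{young}
There is a function $\Gamma$, depending on $V$, such that
\[
V^4\,Y'=U(t_f,t_*)\,\Gamma^y\chi(p/R_0)\Psi_{t_*}+O(V^{-7/10})\,.
\]
It satisfies $\|\Gamma\|_2\ge c$ and $\|\langle\xi\rangle\Gamma\|_2\le C$. Its Fourier transform is supported in a fixed bounded subset of $\{1/3\le e_1\cdot\kappa\le2/3\}$.
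\end{lemma}

\begin{proof}
\emph{Step 1: the integral over $s$.} Write $w_i^y(s)=\int b_i(\kappa)E_\kappa(s)\,d\kappa$, where
\[
E_\kappa(s)=e^{iq\cdot(x-y)-iV^2\varepsilon_i(\kappa)(s-t_*)}\,,\qquad q=V\kappa\,.
\]
For a family of operators $B(s)$, put $\mathcal EB=i(q\cdot p)B+\partial_sB+i[H(s),B]$. Since $[p^2/2,E_\kappa]=E_\kappa(q\cdot p+q^2/2)$,
\[
\partial_s\big[U(s',s)E_\kappa(s)B(s)\Psi_s\big]=U(s',s)E_\kappa(s)\big((iV^2\Delta_i+\mathcal E)B\big)(s)\Psi_s\,.
\]
Integrating by parts $N$ times, we obtain
\begin{align*}
\int^{s'}U(s',s)E_\kappa A\Psi_s\,ds={}&\sum_{n<N}\frac{(-1)^n}{(iV^2\Delta_i)^{n+1}}\,E_\kappa(s')(\mathcal E^nA)(s')\Psi_{s'}\\
&+\frac{(-1)^N}{(iV^2\Delta_i)^N}\int^{s'}U(s',s)E_\kappa(\mathcal E^NA)\Psi_s\,ds\,.
\end{align*}
We have $\mathcal E^nA=\sum_{|\alpha|\le n}q^\alpha A_{n,\alpha}$, with $A_{n,\alpha}$ independent of $q$ and $y$. Each $A_{n,\alpha}$ is a combination, with bounded coefficients, of words at scale $R_0$ with at most $2n$ letters $p$ and at most $n$ field letters. By \eqref{word}, $\|A_{n,\alpha}(s)\Psi_s\|\lesssim R_0^{3n}$.

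After integration against $b_i(\kappa)\,d\kappa$, the $n$-th boundary term becomes
\[
\sum_\alpha V^{|\alpha|-2n-2}\,w_i^y[m_{n,\alpha}](s')\,A_{n,\alpha}(s')\Psi_{s'}\,,\qquad m_{n,\alpha}=(-1)^n\kappa^\alpha(i\Delta_i)^{-n-1}\,.
\]
Multiply by $U(t_f,s')w_j^y(s')$ and integrate over $s'$. By the second bound in \eqref{packet}, this integration yields a factor $V^{-2}$. The contribution to $Y'$ is therefore $O(V^{-4-n}R_0^{3n})=O(V^{-4-7n/10})$. The remainder has the same form under the $s$-integral, and it contributes $O(|I|^2V^{-7N/10})$. Since $|I|$ is bounded by a power of $V$, this is $O(V^{-5})$ for large $N$. Only $n=0$ is left:
\begin{equation}\label{contact}
V^4Y'=U(t_f,t_*)\int_{|\theta|\le V^2}U(t_*,t_*+u)\,G(\cdot,\theta)^y\chi(p/R_0)\Psi_{t_*+u}\,d\theta+O(V^{-7/10})\,.
\end{equation}
Here $u=\theta/V^2$ and $G=w_2\,w_1[1/(i\Delta_1)]+w_1\,w_2[1/(i\Delta_2)]$. We used \eqref{packet} to discard $|\theta|>V^2$. Explicitly, $G(\xi,\theta)=\int\tilde G(\kappa,\theta)e^{i\kappa\cdot\xi}\,d\kappa$, with
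\[
\tilde G(\kappa,\theta)=-i\int b_1(\kappa')b_2(\kappa-\kappa')\Big(\frac1{\Delta_1(\kappa')}+\frac1{\Delta_2(\kappa-\kappa')}\Big)e^{-i\theta(\varepsilon_1(\kappa')+\varepsilon_2(\kappa-\kappa'))}\,d\kappa'\,.
\]
By \eqref{packet}, $|\tilde G|+|\nabla_\kappa\tilde G|\le C_N\langle\theta\rangle^{-N}$, uniformly in $V$.

\emph{Step 2: the integral over $\theta$.} By Duhamel's formula, \eqref{prod} and \eqref{mom}, the integrand in \eqref{contact} equals
\[
U_0(-u)\,G(\cdot,\theta)^y\chi(p/R_0)\,U_0(u)\Psi_{t_*}+O\big(|u|\sqrt{\log V}\,\langle\theta\rangle^{-N}\big)\,.
\]
We have $U_0(-u)e^{iq\cdot x}U_0(u)=e^{iq\cdot x}e^{iq^2u/2}e^{iq\cdot(pu+Fu^2/2)}$. The main term is therefore
\[
\int\tilde G(\kappa,\theta)\,e^{iV\kappa\cdot(x-y)}e^{i\theta\kappa^2/2}\,\Big[e^{iV\kappa\cdot(pu+Fu^2/2)}\chi\big((p+Fu)/R_0\big)\Big]\Psi_{t_*}\,d\kappa\,.
\]
The bracket differs from $\chi(p/R_0)$ by $O(|\theta|R_0/V)$ in operator norm. By Plancherel's theorem in $y$, replacing it by $\chi(p/R_0)$ causes an error $O(\langle\theta\rangle^{-N}R_0/V)$. Integration over $\theta$ now gives the stated formula, with
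\[
\Gamma(\xi)=\int\tilde\Gamma(\kappa)e^{i\kappa\cdot\xi}\,d\kappa\,,\qquad\tilde\Gamma(\kappa)=\int_\R e^{i\theta\kappa^2/2}\tilde G(\kappa,\theta)\,d\theta\,.
\]
The support property and the upper bound on $\Gamma$ follow from those of $\tilde G$.

\emph{Step 3: the amplitude does not vanish.} As $V\to\infty$, the function $\tilde\Gamma$ converges boundedly to a continuous function. Its value at $\kappa=K$ is
\[
-2\pi i\int\delta\Big(\frac{K^2}2-\varepsilon_1(\kappa')-\varepsilon_2(K-\kappa')\Big)b_1(\kappa')b_2(K-\kappa')\Big(\frac1{\Delta_1(\kappa')}+\frac1{\Delta_2(K-\kappa')}\Big)d\kappa'\,,
\]
with the limiting $\varepsilon_j$ and $\Delta_j$. By (a), the argument of $\delta$ has non-zero gradient on the support of the integrand. By (b), it vanishes at $\kappa'=\kappa_1$. The remaining factor has a fixed sign and is non-zero at $\kappa_1$. So the value is not zero, and $\|\Gamma\|_2\ge c$ for large $V$.
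\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Let $\Theta_t=U(t,t_*)\Gamma^y\chi(p/R_0)\Psi_{t_*}$ for $t_*\le t\le t_f$. Up to a constant, this is a history. We claim that
\begin{equation}\label{survive}
\|(1-\Pi)\Theta_{t_f}\|\lesssim V^{-1}\,.
\end{equation}
The vector $\Theta_{t_*}$ is supported in $V/4\le p_1\le V$. Corollary~\ref{cone}$.ii$ gives $p_1\ge|F|S/3=R_1$ at time $t_f$, up to $\nu(V)$. Proposition~\ref{barrier}, with $e=-e_1$, $a=-V$ and $v=-2|F|$, gives $p_1<10R_1$, up to $\nu(V)$. This takes care of $\Pi_3$.

At time $t_*$, Lemmas~\ref{young} and~\ref{link} give
\[
\|p\,\Theta_{t_*}\|\lesssim V\,,\qquad\|(x-y)\Theta_{t_*}\|\lesssim1\,,\qquad\|(L_R-F\cdot y)\Theta_{t_*}\|\lesssim R_0^3\,.
\]
The commutators of $H(t)$ with $p$ and with $L_R$ are sums of constants and field operators. By \eqref{prod} and \eqref{mom}, they are $O(\sqrt{\log V})$ on $\Theta_t$. Also $i[H(t),x]=p$. Integrating over a time $S\lesssim R_1$, we obtain
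\[
\|(L_R-F\cdot y)\Theta_{t_f}\|\lesssim R_1^{3/2}\,,\qquad\|(x-y)\Theta_{t_f}\|\lesssim R_1^{5/2}\,.
\]
Chebyshev's inequality takes care of $\Pi_1$ and $\Pi_2$, and \eqref{survive} follows.

Combining \eqref{reduce}, Lemma~\ref{young}, \eqref{survive} and \eqref{upper}, we find
\[
c\,\|\chi(p/R_0)\Psi_{t_*}\|\le\|\Theta_{t_f}\|\le V^4\|\Pi Y\|+O(V^{-7/10})\lesssim V^{-7/10}\,.\qedhere
\]
\end{proof}

\section{Proof of main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Given a large time $t$, we apply Section~\ref{sec:coll} with $T=t^{1/2}$. Proposition~\ref{main} and Lemma~\ref{quiet} give
\[
\|\one(p_1<100R_1)\Psi_{t_*}\|\lesssim V^{-7/10}\,.
\]
Fix a unit vector $e$ with $e\cdot F>0$, and let $0<\epsilon<e\cdot F$. Write $e=e'+\vartheta e_1$ with $\vartheta=(e\cdot e_1)/2>0$. Then $e'\cdot F>0$. By Corollary~\ref{cone}$.i$, we have $e'\cdot p\ge-|e'|R_0$ on $\Psi_{t_*}$, up to $\nu(R_0)$. Hence $\Psi_{t_*}$ is supported in $e\cdot p\ge\vartheta R_1$, up to $O(V^{-7/10})$.

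Apply Proposition~\ref{barrier} on $[t_*,t]$, with $a=\vartheta R_1$ and $v=e\cdot F-\epsilon$. Its hypotheses hold because $t\le e^{2V^3}$. Since $t_*\le2t^{1/2}$, we obtain
\begin{equation}\label{low}
\big\|\one\big(e\cdot p<(e\cdot F-2\epsilon)t\big)\Psi_t\big\|^2\lesssim V^{-7/5}\lesssim(\log t)^{-1/2}\,.
\end{equation}
Next apply Proposition~\ref{barrier} on $[0,t]$ to the direction $-e$, with $a=-R$ and $v=-e\cdot F-\epsilon$. For every $R\ge t^{1/2}$ this gives
\begin{equation}\label{high}
\big\|\one\big(e\cdot p>2R+(e\cdot F+2\epsilon)t\big)\Psi_t\big\|\le\nu(R)\,.
\end{equation}
Using \eqref{low} and \eqref{high}, with $R=t^{1/2}$, for three linearly independent directions $e$ proves \eqref{rate}.

For $R\ge t$, \eqref{high} and Corollary~\ref{cone}$.i$ give $\|\one(|p|>CR)\Psi_t\|\le\nu(R)$. So all moments of $|p|/t$ are bounded as $t\to\infty$. Together with \eqref{rate}, this implies $\|(p/t-F)\Psi_t\|\to0$. Finally, $i[H(t),x]=p$ yields
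\[
\|(x-Ft^2/2)\Psi_t\|\le\|x\Psi_0\|+\int_0^t\|(p-Fs)\Psi_s\|\,ds=o(t^2)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
For regular vectors both limits follow from Theorem~\ref{thm2} and Chebyshev's inequality. The operators $\one(\cdot)U(t,0)$ are contractions, and the multiples of regular vectors are dense. Hence the limits hold for every $\Psi_0\in\mathcal H$.
\end{proof}

\end{document}
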